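\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title{Intermediate curvature and arbitrary ends: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

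\begin{document}

\begin{abstract}
Brendle, Hirsch and Johne proved that for $n \leq 7$ the closed manifold
$M^{n-m} \times \Torus^m$ carries no metric of positive $m$-intermediate
curvature. We show that its connected sum with an arbitrary manifold $X$ carries
no complete metric of this kind, in every dimension with $n(m-2) \leq m^2-2$.
If $X$ is non-compact, there is not even a complete metric of nonnegative
$m$-intermediate curvature. The range of dimensions is optimal, and the result
answers a question of S.~Chen.
\end{abstract}

\maketitle

\section{Introduction}

Some obstructions to positive curvature persist when arbitrary ends are attached
to a closed manifold. Let $M$ be closed, and let $X$ be any $n$-manifold. The
Bochner formula rules out complete metrics of positive Ricci curvature on
$(M^{n-1} \times \Sphere^1) \# X$. For scalar curvature, O.~Chodosh and C.~Li
\cite{CL} proved the corresponding statement for $\Torus^n \# X$ with $n \leq 7$,
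and X.~Wang and W.~Zhang \cite{WZ} proved it in all dimensions when $X$ is spin.
This paper concerns the curvature conditions between these two, which were
introduced by S.~Brendle, S.~Hirsch and F.~Johne \cite{BHJ}.

\begin{definition}[Intermediate curvature] \ \\
Let $1 \leq m \leq n-1$. For an orthonormal basis $e_1,\dots,e_n$ of a tangent
space of $(N^n,g)$ put
\[
 \mathcal{C}_m(e_1,\dots,e_m) = \sum_{p=1}^m \sum_{q=p+1}^n \Rm(e_p,e_q,e_p,e_q).
\]
The $m$-intermediate curvature is called positive (nonnegative) if all these
numbers are positive (nonnegative).
\end{definition}

The main result of \cite{BHJ} is that, for $n \leq 7$, a closed manifold $N_0$
with a map of non-zero degree to $M^{n-m} \times \Torus^m$ has no metric with
$\mathcal{C}_m > 0$. Apart from the regularity of minimizing hypersurfaces, the
proof requires the inequality
\begin{equation}\label{eq:range}
 n(m-2) \leq m^2-2, \qquad \text{equivalently} \qquad (m-2)(n-m-2) \leq 2.
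\end{equation}
K.~Xu \cite{Xu} constructed metrics with $\mathcal{C}_m>0$ on
$\Sphere^{n-m} \times \Torus^m$ whenever \eqref{eq:range} fails. Rigidity for
closed manifolds with $\mathcal{C}_m \geq 0$ was proved by J.~Chu, K.-K.~Kwong
and M.-C.~Lee \cite{CKL} for $n \leq 5$, and by Xu for $n=6$.

S.~Chen \cite[Theorem 1.6]{Chen} extended the obstruction to complete metrics on
$N_0 \# X$, for $n \leq 7$ and under the stronger condition
\begin{equation}\label{eq:chen}
 (m-1)(n-m-2) < 2.
\end{equation}
She asked whether it holds in the five remaining cases $6 \leq n \leq 7$,
$2 \leq m \leq n-3$. Her proof uses $\mu$-bubbles in an infinite cyclic cover, and
there \eqref{eq:chen} is a real restriction: in these five cases
$\Sphere^{n-m} \times \Torus^{m-1} \times \R$ has complete metrics with
$\mathcal{C}_m>0$, see J.~Chen and H.~Hong \cite{CH} and also \cite{Xu}.

Nevertheless, the answer to Chen's question is affirmative. Our main theorem
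needs neither \eqref{eq:chen} nor the bound $n \leq 7$, and it applies to
nonnegative curvature. Manifolds have no boundary unless stated otherwise.

\begin{theorem}[Intermediate curvature and forms with compact support]\label{thm:main} \ \\
Let $1 \leq m \leq n-1$ satisfy \eqref{eq:range}. Let $(N^n,g)$ be complete and
connected, with nonnegative $m$-intermediate curvature. Suppose there are closed
one-forms $\omega_1,\dots,\omega_m$ with compact support such that
$\omega_1 \wedge \dots \wedge \omega_m$ is not exact. Then $N$ is compact, and
$\mathcal{C}_m$ vanishes on some orthonormal $m$-frame.
\end{theorem}

\begin{corollary}[Connected sums with arbitrary manifolds]\label{cor:sum} \ \\
Let $1 \leq m \leq n-1$ satisfy \eqref{eq:range}. Let $N_0^n$ and $M^{n-m}$ be
closed, connected and oriented, and suppose there is a map
$N_0 \to M \times \Torus^m$ of non-zero degree. Then, for every connected
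$n$-manifold $X$, there is no complete metric with $\mathcal{C}_m>0$ on
$N_0 \# X$. If $X$ is non-compact, there is none with $\mathcal{C}_m \geq 0$.
\end{corollary}

Indeed, let $\omega_1,\dots,\omega_m,\Omega$ be the pull-backs of the volume forms
of the circle factors and of $M$. After adding exact forms, they vanish near the
ball removed from $N_0$, and so extend by zero to $N_0 \# X$. As
$\int \omega_1 \wedge \dots \wedge \omega_m \wedge \Omega \neq 0$,
Theorem \ref{thm:main} applies.

By Xu's examples, both statements fail for every pair $(n,m)$ which violates
\eqref{eq:range}. The topological hypothesis is also delicate. It is not enough
that $\omega_1 \wedge \dots \wedge \omega_m$ is non-zero in the compactly
supported cohomology $H^m_c(N)$. The obstruction survives the removal of a point
from $\Sphere^{n-m} \times \Torus^m$, but not always the removal of a sphere:

\begin{proposition}[Removing a fiber]\label{prop:example} \ \\
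If $(m-1)(n-m-2) \geq 2$, then
$\Sphere^{n-m} \times (\Torus^m \setminus \{\mathrm{point}\})$ has a complete
metric of positive $m$-intermediate curvature.
\end{proposition}

Throughout the paper we write $\ell = n-m$. The pairs satisfying
\eqref{eq:range} fall into two groups, which need different arguments:
\begin{itemize}
\item[(I)] $m=2$ and $\ell \geq 3$, or $(n,m) \in \{(6,3),(7,3),(7,4)\}$;
\item[(II)] $m=1$ or $\ell \leq 2$.
\end{itemize}

\begin{remark}[Methods and related work] \ \\
(i) Group (I) contains the cases in Chen's question. Here we let the slices run
into the ends, keeping only finiteness of their weighted area, and we replace the
last slice by a harmonic one-form $\alpha$. For $m=2$ and smooth hypersurfaces,
this use of $L^2$ harmonic forms goes back to S.~Tanno \cite{Tanno}. The main new
point, needed for $m=3,4$, is to test stability with $(|\alpha|^2/\rho)^{1/m}$,
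where $\rho$ is the weight. Compactness of $N$ then comes from a foliation
argument of the type used in \cite{BBN,CKL}.

(ii) For $\ell \leq 2$ the difficulty lies in the singular sets. We treat the ends
with $\mu$-bubbles as in \cite{CL}. For scalar curvature, singular sets have been
handled by conformal blow-up in \cite{BHHSZ,BW,BZ}, and we claim no novelty for
$m=n-1$. The use of a superharmonic function with poles on the singular set comes
from these works. We leave the metric unchanged and add barriers to the later
prescribed mean curvatures. A shielding of this kind also appears in
\cite{OpenAI}.
\end{remark}

Section \ref{sec:variation} collects the variation formulas.
Sections \ref{sec:stable} and \ref{sec:existence} prove Theorem \ref{thm:main} for
group (I), and Sections \ref{sec:barriers} and \ref{sec:deformation} prove it for
group (II). Proposition \ref{prop:example} is proved in Section \ref{sec:example}.

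\section{Variations of weighted area and the Gauss equations}
\label{sec:variation}

Let $Y$ be a Riemannian manifold and $\phi \in C^\infty(Y)$. For a tangent
$\ell$-plane $P$ with orthonormal basis $e_1,\dots,e_\ell$ we put
$s_Y(P) = \sum_{p,q=1}^{\ell} \Rm_Y(e_p,e_q,e_p,e_q)$ and
\begin{align*}
 S(Y,\phi;P) &= \scal_Y - s_Y(P) - 2\Delta \phi - |\nabla \phi|^2, \\
 S_k(Y,\phi;P) &= S(Y,\phi;P) - \tfrac1k |\nabla \phi|^2.
\end{align*}
For $k=0$ we always take $\phi=0$ and omit all terms involving $\phi$. The minima
over $P$ at each point are continuous functions, denoted by $S(Y,\phi)$ and
$S_k(Y,\phi)$. In dimension $n$ we have
$S(N,0;P) = 2\,\mathcal{C}_m(P^\perp)$.

Let $\Sigma \subset Y$ be a hypersurface with unit normal $\nu$, second
fundamental form $A = \nabla \nu$ and mean curvature $H = \tr A$. Define
\begin{gather*}
 H_\phi = H + \nu(\phi), \qquad
 q = |A|^2 + \Ric_Y(\nu,\nu) - \nabla_Y^2 \phi(\nu,\nu), \\
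 Jv = -\Delta_\Sigma v - \langle \nabla_\Sigma \phi, \nabla_\Sigma v \rangle - qv.
\end{gather*}
Under a normal variation with speed $v$, the weighted area $\int_\Sigma e^\phi$ has
derivative $\int_\Sigma H_\phi v \, e^\phi$, and $H_\phi$ has derivative $Jv$, see
\cite[Section 2]{BHJ}. A hypersurface with $H_\phi=0$ is called stable if
\begin{equation}\label{eq:stable}
 \int_\Sigma q \, \zeta^2 e^\phi \leq \int_\Sigma |\nabla \zeta|^2 e^\phi
 \qquad \text{for all } \zeta \in C_c^\infty(\Sigma).
\end{equation}
In this case there is a function $v>0$ with $Jv \geq 0$: a first eigenfunction on
closed components, and a positive solution as in \cite{FCS} on the others. The same
holds if a potential is added to $q$.

The next two lemmas restate the computation of \cite[Section 3]{BHJ} one slice at
a time. We denote by $A_P$ the restriction of $A$ to $P$.

\begin{lemma}[Slicing identity]\label{lem:identity} \ \\
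For every function $v>0$ on $\Sigma$ and every $\ell$-plane $P \subset T\Sigma$,
\begin{align*}
 S(\Sigma,\phi+\log v;P) = {}& S(Y,\phi;P) + H_\phi^2
 + |A|^2 + |A_P|^2 - (\tr A_P)^2 \\
 &+ |\nabla \log v|^2 + 2v^{-1}Jv.
\end{align*}
\end{lemma}

\begin{proof}
Add the three identities
\begin{align*}
 \scal_\Sigma - s_\Sigma(P) = {}& \scal_Y - s_Y(P) - 2\Ric_Y(\nu,\nu) + H^2 - |A|^2 \\
 &+ |A_P|^2 - (\tr A_P)^2, \\
 -2\Delta_\Sigma \phi - |\nabla_\Sigma \phi|^2
 = {}& -2\Delta_Y \phi - |\nabla_Y \phi|^2 + 2\nabla_Y^2 \phi(\nu,\nu) + H_\phi^2 - H^2
\end{align*}
and
\[
 -2\Delta \log v - 2\langle \nabla \phi, \nabla \log v \rangle - |\nabla \log v|^2
 = 2v^{-1}Jv + 2q + |\nabla \log v|^2. \qedhere
\]
\end{proof}

\begin{lemma}[Slicing inequality]\label{lem:inequality} \ \\
Assume \eqref{eq:range}, $0 \leq k \leq m-2$ and $\dim Y = n-k$. Then
\begin{equation}\label{eq:step}
 S_{k+1}(\Sigma,\phi+\log v) \geq S_k(Y,\phi) + 2v^{-1}Jv - 2\sqrt{\ell}\,|A|\,|H_\phi|.
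\end{equation}
If $k=m-2$, $H_\phi=0$ and $S_k(Y,\phi) \geq 0$, then every unit vector
$e \in T\Sigma$ satisfies
\begin{equation}\label{eq:theta}
 \Theta(e) := q + \Ric_\Sigma(e,e) - \Delta_\Sigma \phi
 - \frac{m-1}{2(m-2)} |\nabla_\Sigma \phi|^2 \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau = \tr A_P$, and let $a_1,\dots,a_{m-k-1}$ be the diagonal entries of $A$
on the orthogonal complement of $P$ in $T\Sigma$. Condition \eqref{eq:range} says
that $\frac{\ell-2}{\ell} \leq \frac{1}{m-1}$. Since
$\nu(\phi) + \sum_i a_i = H_\phi - \tau$, the Cauchy--Schwarz inequality gives
\begin{align*}
 \tfrac1k \nu(\phi)^2 + |A|^2 + |A_P|^2 - \tau^2
 &\geq \tfrac1k \nu(\phi)^2 + \sum_i a_i^2 - \frac{\ell-2}{\ell}\tau^2 \\
 &\geq \frac{(H_\phi-\tau)^2 - \tau^2}{m-1} \geq -2|H_\phi||\tau|.
\end{align*}
By Lemma \ref{lem:identity} it follows that
\[
 S(\Sigma,\phi+\log v;P) - \tfrac1k |\nabla_\Sigma \phi|^2 - |\nabla \log v|^2
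 \geq S_k(Y,\phi;P) + 2v^{-1}Jv - 2|H_\phi||\tau|.
\]
This implies \eqref{eq:step}, because
$\frac{1}{k+1}|x+y|^2 \leq \frac1k |x|^2 + |y|^2$. For \eqref{eq:theta} take $v=1$
and $P=e^\perp$, so that $Jv=-q$ and
$\scal_\Sigma - s_\Sigma(P) = 2\Ric_\Sigma(e,e)$.
\end{proof}

We will use the topological hypothesis in the following form.

\begin{definition}[Admissible forms] \ \\
An admissible family of order $j$ on an oriented manifold of dimension $\ell+j$
consists of closed one-forms $\omega_1,\dots,\omega_j$ and a closed $\ell$-form
$\Omega$, all with compact support and with integral classes in $H_c^*$, such that
$\int \omega_1 \wedge \dots \wedge \omega_j \wedge \Omega \neq 0$.
\end{definition}

In proving Theorem \ref{thm:main} we may assume that $N$ is oriented and has an
admissible family of order $m$. Indeed, a non-exact form stays non-exact on the
orientation cover, and Poincar\'e duality provides $\Omega$. By multilinearity all
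classes can be taken integral.

\section{Properties of stable hypersurfaces of finite weighted area}
\label{sec:stable}

In this section and the next, $(n,m)$ belongs to group (I). Here we study the
slice $\Sigma$ of dimension $\ell+1$. We will use the theorem of Calabi and Yau
\cite{Yau}: a complete connected manifold with $\Ric \geq 0$ and finite volume is
compact.

Let $\alpha$ be a closed and coclosed one-form on $\Sigma$. Where $\alpha \neq 0$
put $e = \alpha^\sharp/|\alpha|$. Since $\nabla\alpha$ is symmetric and trace-free,
we have the refined Kato inequality
$|\nabla \alpha|^2 \geq (1+\frac1\ell)|\nabla|\alpha||^2$. Equality holds only if
$\nabla \alpha$ is a multiple of
$e^\flat \otimes e^\flat - \frac1\ell g|_{e^\perp}$. Condition \eqref{eq:range} says
that $\frac{m-2}{2(m-1)} \leq \frac1\ell$, so
\[
 \kappa := \frac{|\nabla \alpha|^2}{|\alpha|^2}
 - \Big(1+\frac{m-2}{2(m-1)}\Big) |\nabla \log|\alpha||^2 \geq 0.
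\]
The Bochner formula takes the form
\begin{equation}\label{eq:bochner}
 \Ric_\Sigma(e,e) + \kappa = \Delta \log|\alpha| + \frac{m}{2(m-1)} |\nabla \log|\alpha||^2.
\end{equation}

\begin{lemma}[Closed slices]\label{lem:closed} \ \\
If $\Sigma^{\ell+1}$ is closed and $b_1(\Sigma)>0$, then
$\min S_{m-1}(\Sigma,\phi) \leq 0$ for every $\phi$.
\end{lemma}

\begin{proof}
Let $\alpha \neq 0$ be harmonic. At a maximum of $\log|\alpha| - \phi$, formula
\eqref{eq:bochner} gives
$2\Ric_\Sigma(e,e) \leq 2\Delta\phi + \frac{m}{m-1}|\nabla\phi|^2$. This means
$S_{m-1}(\Sigma,\phi;e^\perp) \leq 0$.
\end{proof}

The next lemma replaces this maximum principle on complete slices.

\begin{lemma}[Compactness of the slice for $m=3,4$]\label{lem:key} \ \\
Let $m \in \{3,4\}$, and let $\Sigma^{\ell+1}$ be complete, connected and oriented,
with an admissible family $\omega,\Omega$ of order one. Suppose that
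\eqref{eq:stable} and \eqref{eq:theta} hold and that $\int_\Sigma e^\phi < \infty$.
Then $\Sigma$ is compact.
\end{lemma}

\begin{proof}
Let $\alpha$ be the $L^2$ projection of $\omega$ to the orthogonal complement of
$dC_c^\infty(\Sigma)$. It is smooth, closed and coclosed. It is not exact, since
$\int \alpha \wedge \Omega = \int \omega \wedge \Omega \neq 0$. Define
\[
 W = |\alpha|^{\frac4m} e^{\frac{m-2}{m}\phi}.
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \int_\Sigma W \leq \Big(\int_\Sigma |\alpha|^2\Big)^{\frac2m}
 \Big(\int_\Sigma e^\phi\Big)^{\frac{m-2}{m}} < \infty.
\end{equation}

\emph{Step 1: an integral inequality.}
On $\Sigma^* = \{\alpha \neq 0\}$ define vector fields $a,b$ by
\[
 \nabla \phi = (m-2)\,a, \qquad \nabla \log|\alpha| = (m-1)(a+b).
\]
Then $\nabla \log W = ma + \lambda b$ with $\lambda = \frac{4(m-1)}{m}$. By
\eqref{eq:theta} and \eqref{eq:bochner},
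\[
 \Theta(e) + \kappa = q + \Div\big(a+(m-1)b\big) + (m-1)|a|^2
 + m(m-1)\langle a,b \rangle + \frac{m(m-1)}{2}|b|^2.
\]
For $\eta \in C_c^\infty(\Sigma^*)$ put $\psi = W^{1/2}\eta$ and
\[
 Z = 2\nabla\psi - m\psi a = W^{1/2}(2\nabla\eta + \lambda \eta b).
\]
The stability inequality with $\zeta = e^{-\phi/2}\psi$ reads
$\int q\psi^2 \leq \int |\frac12 Z + \psi a|^2$. Moreover,
\[
 \int \psi^2 \Div\big(a+(m-1)b\big) = -\int \psi \, \langle Z + m\psi a, \, a+(m-1)b \rangle.
\]
When we combine these formulas, all terms containing $a$ cancel:
\[
 \int (\Theta(e)+\kappa)\psi^2 \leq
 \int \Big( \frac14 |Z|^2 - (m-1)\psi\langle Z,b \rangle + \frac{m(m-1)}{2}\psi^2|b|^2 \Big).
\]
On the right, the coefficient of $W\eta^2|b|^2$ is
$\frac14\lambda^2 - (m-1)\lambda + \frac12 m(m-1)$. It equals $-\frac59$ for $m=3$
and $-\frac34$ for $m=4$. Young's inequality therefore yields
\begin{equation}\label{eq:main}
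 \int \Big(\Theta(e) + \kappa + \frac12|b|^2\Big) W\eta^2 \leq C\int W|\nabla\eta|^2.
\end{equation}

\emph{Step 2: removing the cut-off.}
The function $u = (|\alpha|^2+\eps)^{1/2}$ satisfies
$u\Delta u \geq \frac1\ell |\nabla|\alpha||^2 + \Ric(\alpha,\alpha)$ almost
everywhere. Divide by $u$, integrate against a cut-off function, and let
$\eps \to 0$. This shows that $|\alpha|^{-1}|\nabla|\alpha||^2$ is integrable on
$\Sigma^* \cap K$ for every compact $K \subset \Sigma$.

Now take $\eta = \eta_0 \, \theta(|\alpha|/\eps)$ in \eqref{eq:main}, where
$\eta_0 \in C_c^\infty(\Sigma)$, $\theta=0$ on $[0,1]$ and $\theta=1$ on
$[2,\infty)$. As $m \leq 4$, we have $W \leq C|\alpha|$ on $\supp \eta_0$. So the
derivative of $\theta$ contributes at most
\[
 C\int_{\supp \eta_0 \cap \{\eps \leq |\alpha| \leq 2\eps\}} |\alpha|^{-1}|\nabla|\alpha||^2,
\]
which tends to zero with $\eps$. By completeness we may then let $\eta_0 \to 1$
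with $\sup|\nabla\eta_0| \to 0$. In view of \eqref{eq:holder}, we obtain
$\Theta(e)=0$, $\kappa=0$ and $b=0$ on $\Sigma^*$.

\emph{Step 3: the equality case.}
Since $b=0$, the function $|\alpha| \exp(-\frac{m-1}{m-2}\phi)$ is constant on each
component of $\Sigma^*$. By continuity $\Sigma^*=\Sigma$. Since $\kappa=0$, equality
holds in the Kato inequality. With $\sigma = |\alpha|^{-1/\ell}$ this gives
\[
 \nabla\sigma = e(\sigma)\,e, \qquad \nabla e^\flat = e(\log\sigma)\,g|_{e^\perp}.
\]
In particular $e^\flat$ is closed. The flow of $e$ identifies the universal cover
of $\Sigma$ with a warped product $(\R \times F, \, ds^2 + \sigma(s)^2 g_F)$, on
which $\alpha = \sigma(s)^{-\ell}ds$. Deck transformations preserve $\sigma$ and act
on $s$ by translations. These are not all trivial, because $\alpha$ is not exact.
Hence $\sigma$ is periodic.

For a unit vector $e' \perp e$ we have $\Theta(e') \geq 0 = \Theta(e)$, that is
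$\Ric_\Sigma(e',e') \geq \Ric_\Sigma(e,e)$. On a level where $\sigma$ is maximal this
becomes
\[
 \Ric_F \geq -(\ell-1)\,\sigma\sigma'' g_F \geq 0.
\]
Thus the product metric
$ds^2+g_F = e^\flat \otimes e^\flat + \sigma^{-2}g|_{e^\perp}$ has nonnegative Ricci
curvature. It descends to $\Sigma$ and is uniformly equivalent to $g$. Finally,
$\Sigma$ has finite volume, since $|\alpha|$ is square integrable and bounded away
from zero. So $\Sigma$ is compact.
\end{proof}

For $m=2$ the dimension is arbitrary, and the slice may be singular. A non-linear
substitute for the harmonic form gives the integrability needed near the singular
set.

\begin{lemma}[Compactness of the slice for $m=2$]\label{lem:biricci} \ \\
Let $m=2$, and let $Y^n$ be complete and oriented with $\mathcal{C}_2 \geq 0$. Let
$\Sigma$ be the regular part of a locally mass-minimizing $(n-1)$-cycle of
multiplicity one and finite mass. Suppose that $\Sigma$ is connected and that
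$\int_\Sigma \omega \wedge \Omega \neq 0$ for closed, compactly supported forms on
$Y$ of degrees $1$ and $\ell$. Then the singular set is empty and $\Sigma$ is
compact.
\end{lemma}

\begin{proof}
Minimize the convex functional $\int_\Sigma (1+|\alpha|^2)^{3/4}$ over the closure
of $\omega + dC_c^\infty(\Sigma)$ in $L^{3/2}$. The minimizer $\alpha$ is closed, and
it is non-zero since $\int \alpha \wedge \Omega \neq 0$. The vector field
\[
 V = (1+|\alpha|^2)^{-1/4}\alpha^\sharp
\]
is divergence-free and lies in $L^3(\Sigma)$. Local primitives of $\alpha$ have
H\"older continuous gradient by \cite{Tolksdorf}, so $\alpha$ is smooth by Schauder
theory.

Where $\alpha \neq 0$, choose an orthonormal frame $e_0,\dots,e_\ell$ with
$e_0 = V/|V|$, and put $V_{ij} = \langle \nabla_{e_i}V, e_j \rangle$. As
$\nabla\alpha$ is symmetric, for $i,j \geq 1$ we have
\[
 V_{ij}=V_{ji}, \qquad V_{i0} = \mu V_{0i}, \qquad \text{where }
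 \mu = 1 - \frac{|\alpha|^2}{2(1+|\alpha|^2)} \in [\tfrac12,1].
\]
Since also $V_{00} = -\sum_{i \geq 1} V_{ii}$, it follows that
\[
 \tr(\nabla V \circ \nabla V) - |\nabla|V||^2
 = \Big(\frac2\mu-1\Big)\sum_{i \geq 1} V_{i0}^2 + \sum_{i,j \geq 1} V_{ij}^2
 \geq 2c\,|\nabla V|^2
\]
with $c=c(n)>0$. Almost everywhere on the zero set of $V$ both sides vanish.
Integrate the identity
$\Div(\nabla_V V) = \Ric_\Sigma(V,V) + \tr(\nabla V \circ \nabla V)$ against
$\eta^2$, and add the stability inequality for $\zeta = \eta|V|$. After absorbing
the cross terms we get
\[
 \int \eta^2 \big( q|V|^2 + \Ric_\Sigma(V,V) + c|\nabla V|^2 \big)
 \leq C\int |V|^2|\nabla\eta|^2 \leq C\,\|V\|_{L^3}^2 \|\nabla\eta\|_{L^6}^2
\]
for all $\eta \in C_c^\infty(\Sigma)$.

The singular set has Hausdorff dimension at most $n-8$, and area ratios are
locally bounded \cite{Simon}. Moreover $Y$ is complete and $\Sigma$ has finite
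volume. Cutting off on a fine cover of the singular set and at a large distance, we
can therefore let $\eta \to 1$ with $\|\nabla\eta\|_{L^6} \to 0$. By
\eqref{eq:theta} we conclude that $V$ is parallel and that
$q|V|^2 + \Ric_\Sigma(V,V)=0$. Hence $q=0$, and \eqref{eq:theta} gives
$\Ric_\Sigma \geq 0$.

Now $|A|^2 = -\Ric_Y(\nu,\nu)$ is bounded on compact subsets of $Y$. Every tangent
cone thus has totally geodesic regular part, and is a hyperplane. In codimension one
this excludes singular points. So $\Sigma$ is complete, with $\Ric_\Sigma \geq 0$
and finite volume.
\end{proof}

\section{Existence of minimizing slices and foliations}
\label{sec:existence}

The case $k=0$ of the following proposition is Theorem \ref{thm:main} for group (I).

\begin{proposition}[Compactness of all slices]\label{prop:induction} \ \\
Let $0 \leq k \leq m-2$. Let $Y^{n-k}$ be complete, connected and oriented, with an
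admissible family of order $m-k$. If $S_k(Y,\phi) \geq 0$, then $Y$ is compact and
$S_k(Y,\phi)$ has a zero.
\end{proposition}

\begin{proof}
We use downward induction on $k$. By Lemma \ref{lem:closed} if $k=m-2$, and by the
induction hypothesis otherwise, we know the following:
\begin{itemize}
\item[($*$)] On a closed connected manifold with an admissible family of order
$m-k-1$, we have $\min S_{k+1} \leq 0$ for every weight.
\end{itemize}

\emph{Step 1: minimizers exist.}
Put $\Xi = \omega_2 \wedge \dots \wedge \omega_{m-k} \wedge \Omega$. Consider the
locally integral cycles $T$ of codimension one with $T(\Xi) \neq 0$. Their support
need not be compact. A closed hypersurface dual to $\omega_1$ is such a cycle.
Since $\Xi$ has compact support and $T(\Xi)$ is an integer, the condition
$T(\Xi) \neq 0$ passes to weak limits. By the compactness theorem \cite{Simon}, some
cycle in this class has least $e^\phi$-weighted mass. We call it a minimizer.

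A minimizer is locally mass-minimizing for a conformal metric, so it is smooth away
from a closed set of codimension at least $8$ in $Y$. Each component of its regular
part is again a cycle, and $\Xi$ has non-zero integral over one of them. By
minimality, the regular part $\Sigma$ is connected and has multiplicity one. It is
two-sided and stable, and $\int_\Sigma e^\phi < \infty$. If $m \geq 3$, then
$n \leq 7$ and $\Sigma$ is properly embedded.

\emph{Step 2: every minimizer is smooth and compact.}
For $k=m-2$ this follows from Lemmas \ref{lem:inequality}, \ref{lem:key} and
\ref{lem:biricci}. For $k<m-2$ choose $v>0$ with $Jv \geq 0$. Then
$S_{k+1}(\Sigma,\phi+\log v) \geq 0$ by \eqref{eq:step}, and the induction hypothesis
applies to $\Sigma$.

Let now $v>0$ be a first eigenfunction of $J$, with eigenvalue $\lambda \geq 0$. By
\eqref{eq:step} and ($*$), there is a point of $\Sigma$ where
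$S_k(Y,\phi)+2\lambda \leq 0$. Hence $S_k(Y,\phi)$ has a zero, and $\lambda=0$.

\emph{Step 3: the union of all minimizers is open.}
The kernel of $J$ is spanned by $v$. As in \cite{BBN,CKL}, the implicit function
theorem gives a foliation $\Sigma_t$ near $\Sigma_0=\Sigma$ whose leaves have
constant weighted mean curvature $h(t)$. Its normal speed $v_t>0$ satisfies
$Jv_t = h'(t)$. We apply \eqref{eq:step} and ($*$) to $\Sigma_t$ and $v_t$, and
obtain $h'(t) \leq C|h(t)|$ for small $|t|$. As $h(0)=0$, this implies
$t\,h(t) \leq 0$. So the weighted area of $\Sigma_t$ is at most that of $\Sigma$, and
every $\Sigma_t$ is a minimizer.

\emph{Step 4: the union of all minimizers is compact.}
Any sequence of minimizers $\Sigma^{(i)}$ subconverges to a minimizer $\Sigma$,
without loss of mass. By Step 2 the limit is smooth and compact, and it has
multiplicity one. By Allard's theorem, for large $i$ some component of
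$\Sigma^{(i)}$ is a small graph over $\Sigma$. Being connected, $\Sigma^{(i)}$ equals
this graph. This proves the claim.

Since $Y$ is connected, it equals the union of all minimizers, and is compact.
\end{proof}

\section{Slicings with barriers}
\label{sec:barriers}

In this section $\ell \leq 2$. Then $(\tr A_P)^2 \leq 2|A_P|^2$, and
Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:low}
 S(\Sigma,\phi+\log v) - |\nabla\log v|^2 \geq S(Y,\phi) + H_\phi^2 + 2v^{-1}Jv.
\end{equation}
We write $\|\cdot\|$ for the trace norm of a linear map, that is, the sum of its
singular values.

\begin{definition}[Barrier system] \ \\
A barrier system of order $j \geq 0$ consists of a Riemannian manifold $Y^{\ell+j}$,
possibly incomplete, a function $\phi \in C^\infty(Y)$, and a continuous map
$h\colon Y \to [-\infty,\infty]^j$ with the following properties. Here $U$ is the
set where all $h_i$ are finite.
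\begin{itemize}
\item[(a)] The closure of $U$ is compact.
\item[(b)] Where $h_i$ is finite, it is smooth and $8|\nabla h_i| \leq h_i^2+C$, for
a constant $C$.
\item[(c)] $\inf_U \big(S(Y,\phi) + |h|^2 - 2\|dh\|\big) > 0$.
\item[(d)] The map $h$ is essential: if $\tilde h\colon Y \to [-\infty,\infty]^j$ is
continuous and $\tilde h_i = h_i$ on $\{|h_i|=\infty\}$ for each $i$, then
$\tilde h$ has a zero.
\end{itemize}
\end{definition}

Property (d) makes sense on any metric space, and for $j=0$ it says that
$Y \neq \emptyset$. We record three facts about it, identifying $[-\infty,\infty]$
with a compact interval by $\arctan$.
\begin{itemize}
\item[(E1)] It is preserved if $h$ is changed so that the sets $\{h_i=\infty\}$ and
$\{h_i=-\infty\}$ grow.
\item[(E2)] It passes to every open neighborhood $Y'$ of $\overline U$. Indeed, a
competitor without zeros on $Y'$ extends to $Y$ by linear interpolation with $h$
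outside $\overline U$. There some coordinate stays infinite, so no zero is created.
\item[(E3)] Let $\Sigma$ be closed, and let $Y \setminus \Sigma$ be the disjoint union
of open neighborhoods of $\{h_1=\infty\}$ and $\{h_1=-\infty\}$. Then
$(h_2,\dots,h_j)$ is essential on $\Sigma$. Otherwise, extend a competitor without
zeros to $Y$ by Tietze's theorem, and choose $\tilde h_1$ with zero set $\Sigma$.
\end{itemize}

For $\Lambda>0$ define $\Psi(t) = t/(1-t^2/\Lambda^2)$ if $|t|<\Lambda$, and
$\Psi(t)=\pm\infty$ if $\pm t \geq \Lambda$. For $|t|<\Lambda$ one checks that
$0 \leq t^2(\Psi'-1) \leq 2(\Psi^2-t^2)$ and $t^2\Psi' \leq 2\Psi^2$. For
$|t| \leq \Lambda/2$ one has $\Psi'-1 \leq 6t^2/\Lambda^2$. In particular, a smooth
function $t$ with $|t|<\Lambda$ satisfies
\begin{equation}\label{eq:psi}
 \Psi(t)^2 - t^2 - 2|\nabla(\Psi(t)-t)| \geq (\Psi'(t)-1)\big(\tfrac12 t^2 - 2|\nabla t|\big).
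\end{equation}

We recall the existence theorem for $\mu$-bubbles \cite{Zhu,CL}, where the dimension
matters only for regularity. Let $t$ be a smooth function on a closed manifold of
dimension $k+1$, with regular values $\pm\Lambda$. Then there is a set $E$
containing $\{t \geq \Lambda\}$ and disjoint from $\{t \leq -\Lambda\}$, with
$\partial E \subset \{|t|<\Lambda\}$, which locally minimizes
$\int_{\partial E} e^\phi - \int_E \Psi(t)e^\phi$. Its boundary is almost minimizing.
It is therefore smooth away from a compact set $\mathcal{S}$ of Hausdorff dimension
at most $k-7$, which is empty for $k \leq 6$, see \cite[Part III]{Maggi}.

\begin{lemma}[A potential for the singular set]\label{lem:potential} \ \\
If $\mathcal{S} \neq \emptyset$, there is a smooth function $u>0$ on
$\partial E \setminus \mathcal{S}$ which tends to infinity at $\mathcal{S}$,
satisfies $|\nabla u| \leq Cu^{5/4}$, and for every $L>0$ satisfies
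\[
 \Delta u + \langle \nabla\phi, \nabla u \rangle \leq C_L - Lu
\]
with some constant $C_L$.
\end{lemma}

\begin{proof}
We first derive a covering estimate, compare \cite{CN,BW}. Put
$\sigma = k-\frac{27}{4}$. There is $\delta>0$ such that, for $p \in \mathcal{S}$ and
$r \leq \delta$, the set $\mathcal{S} \cap B_r(p)$ can be covered by balls centered
in $\mathcal{S}$ whose radii satisfy $r_i \geq \delta r$ and
$\sum r_i^\sigma \leq (r/2)^\sigma$. If not, rescale a sequence of counterexamples
with $\delta \to 0$ to unit size. A subsequence converges to a minimizing boundary in
$\R^{k+1}$. Its singular set in the closed unit ball has a finite cover by open balls
with $\sum r_i^\sigma$ as small as we like. Limits of singular points are singular
\cite{Maggi}, so these balls also cover the singular sets far along the sequence.
Doubling the radii to move the centers gives a contradiction.

We iterate this covering until all radii lie in $[\delta r,r]$. It follows that
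$\mathcal{S}$ is covered by at most $Cr^{-\sigma}$ balls of radius $r$ centered in
$\mathcal{S}$. Let $P_i$ be the set of centers for $r=2^{-i}$. Embed the ambient
manifold isometrically in a Euclidean space, put $\gamma = k-\frac52$, and define
\[
 u(x) = \sum_{i \geq 1} \sum_{p \in P_i} 2^{-i(\gamma-4)}\,|x-p|^{-\gamma}.
\]
The sum of all coefficients is at most $C\sum_i 2^{-i/4} < \infty$. Let $\varrho$ be
the distance to $\mathcal{S}$. A single term with $2^{-i}$ comparable to $\varrho$
shows that $u \geq c\varrho^{-4}$. Hence $|\nabla u| \leq Cu/\varrho \leq Cu^{5/4}$.

The mean curvature vector of $\partial E \setminus \mathcal{S}$ in the Euclidean
space is bounded. As $k-\gamma-2=\frac12$, the function $r=|x-p|$ satisfies
\[
 \Delta r^{-\gamma} + \langle \nabla\phi, \nabla r^{-\gamma} \rangle + Lr^{-\gamma}
 \leq -\gamma r^{-\gamma-2}\big(\tfrac12 - Cr\big) + Lr^{-\gamma}.
\]
The right side is bounded above, uniformly in $x$ and $p$. Summation proves the last
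assertion.
\end{proof}

\begin{proposition}[Descent of barrier systems]\label{prop:descent} \ \\
There is no barrier system, of any order.
\end{proposition}

\begin{proof}
For $j=0$ the manifold $Y$ is closed and non-empty, and
$S(Y,\phi) = -2\Delta\phi - |\nabla\phi|^2$. This is not positive at a minimum of
$\phi$. It remains to turn a system of order $j \geq 1$ into one of order $j-1$.

\emph{Step 1: a $\mu$-bubble.}
By (b), the right side of \eqref{eq:psi} with $t=h_1$ is negative only where
$h_1^2 \leq C$, and there it is $O(\Lambda^{-2})$. So for large $\Lambda$, replacing
$h_1$ by $\Psi(h_1)$ preserves (a), (c) and (d). By (E2) we may assume that $Y$ is
the interior of a compact smooth domain in the original manifold. Extend $g$, $\phi$
and a truncation of $h_1$ smoothly to the double of this domain. Choose
$\pm\Lambda$ to be regular values below the truncation level, and from now on write
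$h_1$ for $\Psi(h_1)$.

Let $E$ be the $\mu$-bubble in the double, and let $\Sigma = Y \cap \partial E$. Its
dimension is $k=\ell+j-1$. By (E3), the map $h'=(h_2,\dots,h_j)$ is essential on
$\Sigma$. On the regular part we have $H_\phi=h_1$, and the second variation provides
$v>0$ with $Jv \geq \nu(h_1)v$. The trace norm of a matrix dominates the sum of those
of its diagonal blocks, so $\|dh\| \geq |\nu(h_1)| + \|dh'|_{T\Sigma}\|$. From now on
all derivatives are taken along $\Sigma$. By \eqref{eq:low} and (c),
\begin{equation}\label{eq:slack}
 S(\Sigma,\phi+\log v) - |\nabla\log v|^2 + |h'|^2 - 2\|dh'\| \geq \eps
\end{equation}
on $(\Sigma \setminus \mathcal{S}) \cap U$, for some $\eps>0$. If
$\mathcal{S}=\emptyset$, we are done.

\emph{Step 2: general position.}
We have $\dim\mathcal{S} \leq k-7 < j-1$, so $h'(\mathcal{S} \cap U)$ is a null set in
$\R^{j-1}$. Choose a small vector $y$ outside it. Replace $h_i$ by
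$h_i - y_i\zeta(h_i)$ for $i \geq 2$, where $\zeta \in C_c^\infty(\R)$ equals $1$ near
$0$. By (b) this changes the left side of \eqref{eq:slack} by $O(|y|)$. After
decreasing $\eps$, we may thus assume that $h'$ has no zero on $\mathcal{S} \cap Y$.

Let $u$ be as in Lemma \ref{lem:potential}. By (a) there are $\delta,u_0>0$ with
$\max_{i \geq 2} |h_i| \geq \delta$ on $\Sigma \cap \{u>u_0\}$. Let $\theta$ be a
smooth, odd, nondecreasing function which equals $1$ on $[\delta,\infty]$. On
$\Sigma \cap \{u>u_0\}$ let $\chi$ be the unit vector in the direction of
$(\theta(h_2),\dots,\theta(h_j))$. Each $\chi_i$ is zero or has the sign of $h_i$,
and $d\chi$ is bounded by (b).

\emph{Step 3: a new weight.}
For small $\tau>0$ put $w=\log(1+\tau u)$ and $\phi' = \phi+\log v+\frac12 w$. Then
\begin{align*}
 S(\Sigma,\phi') &= S(\Sigma,\phi+\log v) - \Delta w
 - \langle \nabla\phi + \nabla\log v, \nabla w \rangle - \tfrac14|\nabla w|^2 \\
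 &\geq S(\Sigma,\phi+\log v) - |\nabla\log v|^2 + \tfrac12|\nabla w|^2
 + L(1-e^{-w}) - \tau C_L.
\end{align*}
Fix a smooth function $B \geq 0$ with $B=0$ on $[0,1]$ and $B(w)=e^{w/3}$ for
$w \geq 2$. Put $b=B(w)$ and $t=b\chi$. For small $\tau$ the map $t$ extends smoothly
by zero to $\Sigma \setminus \mathcal{S}$. Since $\chi \otimes db$ has rank at most
one, $\|dt\| \leq |B'(w)||\nabla w| + Cb$. Therefore
\[
 b^2 - 2\|dt\| + \tfrac12|\nabla w|^2 \geq b^2 - 2B'(w)^2 - 2Cb
 \geq \tfrac12 b^2 - C_1 \mathbf{1}_{\{w \geq 1\}},
\]
where $C_1$ does not depend on $\tau$ or $L$. Choose $L=2C_1$, and then fix $\tau$
with $\tau C_L \leq \eps/2$. With \eqref{eq:slack} we obtain
\begin{equation}\label{eq:gain}
 S(\Sigma,\phi') + |h'|^2 - 2\|dh'\| + |t|^2 - 2\|dt\| \geq \tfrac12(\eps+b^2).
\end{equation}

\emph{Step 4: new barriers.}
With a new, large value of $\Lambda$ define
\[
 Y' = \{x \in \Sigma \setminus \mathcal{S} : b(x)<2j\Lambda\}, \qquad
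 h_i'' = h_i + \Psi(t_i) \quad (2 \leq i \leq j).
\]
The two summands never have opposite signs. So $h_i''$ is well defined and
$(h_i'')^2 \geq h_i^2+\Psi(t_i)^2$. We claim that $(Y',\phi',h'')$ is a barrier
system.

The set where $h''$ is finite lies in the compact subset
$\Sigma \cap \overline U \cap \{b \leq j\Lambda\}$ of $Y'$, which gives (a). If we
replace $b$ by $\min\{b,2j\Lambda\}$, then $h''$ extends continuously to all of
$\Sigma$, without new finite values. So (d) follows from (E1) and (E2).

Lemma \ref{lem:potential} gives $|\nabla t_i| \leq C(1+b)^{7/4}$, with $C$ independent
of $\Lambda$. For large $\Lambda$ we thus have $|\nabla t_i| \leq \Lambda^2/64$ on
$Y'$. Where $\Lambda/2 \leq |t_i| < \Lambda$, this implies
$8|\nabla\Psi(t_i)| \leq \Psi(t_i)^2$. Where $|t_i| \leq \Lambda/2$, the gradient of
$\Psi(t_i)$ is bounded. This gives (b).

Finally, the right side of \eqref{eq:psi} for $t_i$ is negative only where
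$t_i^2 < 4|\nabla t_i| \leq \Lambda^2/16$. Hence on $Y'$ it is at least
\[
 -48\,\Lambda^{-2}|\nabla t_i|^2 \geq -C\Lambda^{-1/2}(1+b)^2.
\]
For large $\Lambda$ these errors are absorbed by the right side of \eqref{eq:gain}.
The triangle inequality for the trace norm now gives (c).
\end{proof}

\begin{corollary}[Obstruction on complete manifolds]\label{cor:strict} \ \\
Let $N^n$ have an admissible family of order $m$. There is a compact set
$K \subset N$ such that no complete metric and weight satisfy both
$S(N,\phi) \geq 0$ on $N$ and $S(N,\phi)>0$ on $K$.
\end{corollary}

\begin{proof}
Represent the classes $[\omega_i] \in H^1_c(N)$ by smooth maps
$f_i\colon N \to \R/\Z$ which equal $\frac12$ outside a compact set $K$. Let
$\hat N \to N$ be the pull-back of the covering $\R^m \to \Torus^m$ under $f$, and let
$F\colon \hat N \to \R^m$ be the lift of $f$. Suppose that a metric and a weight as
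in the statement exist. By completeness there is a smooth proper function
$r\colon N \to [0,\infty)$ with $|\nabla r| \leq 1$ which vanishes near $K$. We lift
all data to $\hat N$, and denote the preimage of $K$ by $\hat K$.

Given $\eps>0$, choose $\delta \in (0,1)$ with $8\delta|\nabla F_i| \leq \eps$, and put
\[
 a_i = \eps\tan(\delta F_i), \qquad h_i = \frac{a_i}{1-|a_i|r/8}
\]
where $|\delta F_i|<\frac\pi2$ and $|a_i|r<8$. Elsewhere put $h_i=\pm\infty$,
according to the sign of $F_i$. Near $\hat K$ we have $h_i=a_i$, so
$8|\nabla h_i| \leq h_i^2+\eps^2$. Outside $\hat K$ the function $a_i$ is locally
constant with $|a_i| \geq \eps\tan(\delta/2)$, and $8|\nabla h_i| \leq h_i^2$. This
gives (b), and also (c) if $\eps$ is small. Property (a) holds because $F$ and $r$
are bounded on $U$.

Collapsing the boundary of the cube turns $h$ into a map $\hat N \to \Sphere^m$ which
is constant outside $\overline U$. It pulls the generator back to a class
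$c \in H^m_c(\hat N)$. A regular fiber of $h$ over a point near $0$ projects
diffeomorphically to a regular fiber of $f$, so
\[
 \int_{\hat N} c \wedge \Omega = \pm\int_N \omega_1 \wedge \dots \wedge \omega_m \wedge \Omega \neq 0.
\]
By linear interpolation, any competitor $\tilde h$ in (d) defines the same class $c$.
It therefore has a zero. So $(\hat N,\phi,h)$ is a barrier system, contrary to
Proposition \ref{prop:descent}.
\end{proof}

\section{Deformations of nonnegative intermediate curvature}
\label{sec:deformation}

Let now $(n,m)$ belong to group (II). Let $(N,g)$ be complete and connected, with
$\mathcal{C}_m \geq 0$ and with an admissible family of order $m$. We pass from
positive to nonnegative curvature by a deformation in the spirit of J.~Kazdan
\cite{Kazdan}, using graphs in $N \times \R$.

\begin{lemma}[Estimate for closed one-forms]\label{lem:oneforms} \ \\
Every closed one-form $\beta$ with compact support satisfies
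\[
 \int_N |\nabla\beta|^2 \leq C(n)\int_N (\Div\beta)^2.
\]
\end{lemma}

\begin{proof}
The Bochner formula gives
$\int \Ric(\beta,\beta) = \int \big((\Div\beta)^2 - |\nabla\beta|^2\big)$. This
settles the case $m=1$, so let $\ell \leq 2$. For a symmetric two-tensor $A$ put
$\mu(A) = \max_P \big((\tr A_P)^2 - |A_P|^2\big)$.

Locally, $g_t = g + t\,\beta \otimes \beta$ with $t>0$ is the metric of a graph in
$N \times \R$, whose second fundamental form is $\sqrt t\,\nabla\beta + O(t^{3/2})$.
We have $\scal_N \geq 0$, since $\scal_N$ is a positive multiple of the average of
$\mathcal{C}_m$. A sectional curvature of $N \times \R$ is one of $N$ times a factor
in $[0,1]$. Hence $S(N \times \R,0) \geq 0$. The Gauss equations now give
\[
 S((N,g_t),0) \geq tG - Ct^2 \mathbf{1}_{\supp\beta},
\]
where
\[
 G = (\Div\beta)^2 - |\nabla\beta|^2 - 2\Ric(\beta,\beta) - \mu(\nabla\beta).
\]

We claim that $\int G \leq 0$. Suppose not, and enlarge the set $K$ of
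Corollary \ref{cor:strict} so that it contains $\supp\beta$. Then there is
$G_0 \in C_c^\infty(N)$ with $\int G_0=0$, such that $G_0 \leq G$ on $N$ and $G_0<G$
on $K$.

The equation $\Delta z = G_0$ has a bounded solution. To see this, fix a connected
compact smooth domain $D$ whose interior contains $\supp G_0$. Solve the Neumann
problems on a connected exhaustion of $N$, normalized by $\int_D z=0$. The Poincar\'e
inequality on $D$ bounds the energies, so the solutions are uniformly bounded near
$\supp G_0$. By the maximum principle they are uniformly bounded everywhere, and a
subsequence converges.

For small $t$ put $\phi = 2\log(1+tz/4)$. Then
\[
 S((N,g_t),\phi) = S((N,g_t),0) - \frac{t\,\Delta_{g_t}z}{1+tz/4}.
\]
On $K$ this is at least $t(G-G_0)-Ct^2>0$. Outside $K$ it is nonnegative, because
there $g_t=g$ and $G_0 \leq 0$. As $g_t$ is complete, this contradicts
Corollary \ref{cor:strict}, and the claim follows.

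By the Bochner formula, the claim says that
$\int \big(|\nabla\beta|^2 - \mu(\nabla\beta)\big) \leq \int (\Div\beta)^2$. For
$\ell \leq 2$ we have $|A|^2 \geq \mu(A)$, with equality only for multiples of an
orthogonal projection. So $|A|^2 - \mu(A) + (\tr A)^2$ is positive for $A \neq 0$. By
homogeneity it is at least $c(n)|A|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Group (I) is covered by Proposition \ref{prop:induction}, so we consider group (II).
Fix $i$. For $\eps>0$ let $u$ minimize $\int \big(|\omega_i+du|^2 + \eps u^2\big)$ in
$W^{1,2}(N)$. Then $\beta = \omega_i+du$ satisfies $\Div\beta = \eps u$, and
\[
 \int |\beta|^2 \leq \int |\omega_i|^2, \qquad
 \int (\Div\beta)^2 \leq \eps \int |\omega_i|^2.
\]
The Laplacian of a complete manifold is essentially self-adjoint \cite{Strichartz}.
So $u$ can be approximated by functions in $C_c^\infty(N)$, with convergence of $du$
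and $\Delta u$ in $L^2$. Thus Lemma \ref{lem:oneforms} holds for $\beta$. As
$\eps \to 0$, a subsequence converges weakly in $L^2$ to a parallel form $\alpha_i$.

The forms $\alpha_i$ and $\omega_i$ have the same integral against every closed
$(n-1)$-form with compact support. Testing with
$\omega_1 \wedge \dots \wedge \widehat{\omega_j} \wedge \dots \wedge \omega_m \wedge \Omega$
shows that $\alpha_1,\dots,\alpha_m$ are linearly independent. Hence there are
parallel orthonormal vector fields $e_1,\dots,e_m$, and
$\mathcal{C}_m(e_1,\dots,e_m)=0$. For a unit vector $e$ orthogonal to them,
$\Ric(e,e) = \mathcal{C}_m(e,e_2,\dots,e_m) \geq 0$. So $\Ric \geq 0$. Since $\alpha_1$
is parallel and square integrable, $N$ has finite volume, and is therefore compact.
\end{proof}

\section{Examples on the complement of a fiber}
\label{sec:example}

Like the examples in \cite{Xu,CH}, ours are warped products with a small round fiber.

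\begin{proof}[Proof of Proposition \ref{prop:example}]
The hypothesis implies $m \geq 2$ and $\ell \geq 3$. Let $D$ be the complement of a
small closed ball in a flat torus $(\Torus^m,g_0)$. Let $u>0$ solve $\Delta u=-1$ in
$D$ with $u=0$ on $\partial D$. On $D \times \Sphere^\ell$ consider
\[
 g = g_D + \eps^2\sigma^2 g_{\Sphere^\ell}, \qquad
 g_D = u^{-2}g_0, \qquad \sigma = u^{\frac{m-1}{2}}.
\]
This metric is complete, because $u$ is at most a multiple of the distance to
$\partial D$. With derivatives of $u$ taken in the metric $g_0$, we have
\begin{align*}
 \scal_{g_D} &= 2(m-1)\,u\Delta u - m(m-1)|\nabla u|^2, \\
 \sigma^{-1}\Delta_{g_D}\sigma &= \frac{m-1}{2}\,u\Delta u - \frac{(m-1)^2}{4}|\nabla u|^2.
\end{align*}
So on the horizontal $m$-plane $V_0$,
\begin{align*}
 \mathcal{C}_m(V_0) &= \tfrac12\scal_{g_D} - \ell\,\sigma^{-1}\Delta_{g_D}\sigma \\
 &= \frac{(m-1)(\ell-2)}{2}\,u + \frac{m-1}{4}\big((m-1)(\ell-2)-2\big)|\nabla u|^2 > 0.
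\end{align*}

In adapted orthonormal frames the curvature tensor of $g$ is
$\Rm_0 + \eps^{-2}\sigma^{-2}\Rm_1$, where $\Rm_1$ is the curvature tensor of
$\R^m \times \Sphere^\ell$. The tensor $\Rm_0$ does not depend on $\eps$, and it is
bounded since $u$ is smooth up to $\partial D$. It is invariant under the reflection
which fixes $V_0$ and reverses $V_0^\perp$. Hence $V_0$ is a critical point of its
contribution to $\mathcal{C}_m$ on the Grassmannian.

Let $V$ be any $m$-plane, and let $\theta_1,\dots,\theta_\ell$ be the principal angles
between $V^\perp$ and $V_0^\perp$. The contribution of $\Rm_1$ to $\mathcal{C}_m(V)$ is
$\sum_{i<j}(1-\cos^2\theta_i\cos^2\theta_j) \geq \frac12\sum_i \sin^2\theta_i$.
Therefore
\[
 \mathcal{C}_m(V) \geq \mathcal{C}_m(V_0)
 + \Big(\frac{1}{2\eps^2\sigma^2} - C\Big)\sum_i \sin^2\theta_i.
\]
As $\sigma$ is bounded, this is positive for small $\eps$.
\end{proof}

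\end{document}
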